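\documentclass[twocolumn]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DL}{DL-Lite$_{\mathrm{core}}$}
\newcommand{\db}{\mathcal{D}}
\newcommand{\inst}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{G}}
\newcommand{\KB}{\mathfrak{K}}
\newcommand{\TB}{\mathfrak{T}}
\newcommand{\AB}{\mathfrak{A}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\outp}{\mathit{out}}
\newcommand{\Halt}{\mathit{Halt}}
\newcommand{\pair}[1]{\langle #1\rangle}
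\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\title{No beds needed! A short undecidability proof for\\
conjunctive queries with safe negation\\
over \DL{} knowledge bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marcinkowski and
Ostropolski-Nalewaja that entailment of conjunctive queries with safe
negation by \DL{} knowledge bases is undecidable. The proof uses one fixed
TBox, with two statements, and one fixed query, with a single negated atom.
\end{abstract}

\section{Preliminaries}

\subsection{Structures.}

All predicates are unary or binary. As in \cite{MO26}, a \emph{structure} is
a set of \emph{facts}, that is, of atoms whose arguments are constants. These
constants are its \emph{vertices}, and a fact $R(a,b)$ is an
\emph{$R$-edge} from $a$ to $b$. Structures may be infinite.

\subsection{Queries.}

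A \emph{Boolean conjunctive query with safe negation} is the existential
closure of a conjunction of atoms and negated atoms, in which each variable
occurs in a non-negated atom. When only one atom is negated, the failure of
the query can be read as a rule:

\begin{observation}\label{obs:rule}
Let $\beta$ be a conjunction of atoms and $\alpha$ an atom. Then
$\db\not\models\exists\bar x\,(\beta\wedge\neg\alpha)$ iff every assignment
that makes $\beta$ true in $\db$ also makes $\alpha$ true.
\end{observation}

\subsection{The logic \texorpdfstring{\DL{}}{DL-Lite core} and entailment.}

A \emph{concept} is a unary predicate, or $\exists R$, or $\exists R^{-1}$,
where $R$ is a binary predicate. The last two denote the sets of vertices
with an outgoing, respectively incoming, $R$-edge. A \emph{TBox} is a finite
set of statements $B\sqsubseteq B'$ (inclusion) and $B\sqsubseteq\neg B'$
(disjointness) between concepts. An \emph{ABox} is a finite structure.

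A \DL{} \emph{knowledge base} $\mathcal O$ consists of a TBox and an ABox.
Its \emph{models} are the structures that contain the ABox and satisfy the
TBox. We write $\mathcal O\models\phi$ if the query $\phi$ holds in all of
them.

\section{Our contribution}

We give a new proof of the main result of \cite{MO26}:

\begin{theorem}\label{thm:main}
It is undecidable whether $\mathcal O\models\phi$, for a given \DL{}
knowledge base $\mathcal O$ and a given Boolean conjunctive query with safe
negation $\phi$.
\end{theorem}

It is an immediate consequence of the following stronger statement, in which
only the ABox is the input.

\begin{theorem}\label{thm:fixed}
There are a \DL{} TBox $\TB$ with two statements, and a Boolean conjunctive
query with safe negation $\QQ$ with eight positive atoms and one negated
atom, such that it is undecidable whether $\pair{\TB,\AB}\models\QQ$ for a
given ABox $\AB$.
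\end{theorem}

Undecidability caused by safe negation in description logics was studied by
Rosati \cite{R07}. It was shown for unions of queries over \DL{}
\cite{GIK12}, for a single fixed query when role inclusions are allowed
\cite{GIKK13,GIKK15}, and for a single query over \DL{} under a partial
closed world assumption \cite{MO25}.

The proof in \cite{MO26} describes a Thue system by many queries and then
simulates their disjunction by one conjunction. For this, each query gets a
gadget (a ``bed'') whose types are frozen, and a pigeonhole argument forces
one query out of the beds. Both the TBox and the query depend on the Thue
system. Our reduction has no disjunction to simulate, so it needs none of
these steps.

Two of our tools are borrowed. Using a query as a rule, as in
Observation~\ref{obs:rule}, is the method of \cite{GIKK13,GIKK15}. Storing a
program in ground facts, for one rule to interpret, is familiar from
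single-rule Datalog \cite{GP03}.

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:proof}

\subsection{The source of undecidability.}

\begin{definition}\label{def:source}
An instance $\inst$ of the problem $\Prob$ consists of:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item finite sets $P$ of \emph{states} and $\Gamma$ of \emph{symbols}; the
elements of $P\times\Gamma$ are called \emph{tiles};
\item functions $\nxt\colon P\times\Gamma\to P$ and
$\outp\colon P\times\Gamma\to\Gamma$;
\item three tiles $t_0$, $t_1$ and $t_*$.
\end{itemize}
The tiles $t_2,t_3,\dots$ are then given by
\begin{equation}\label{eq:rec}
t_{m+2}=\pair{\nxt(t_m),\ \outp(t_{\half m})}.
\end{equation}
The instance is \emph{positive} if $t_m=t_*$ for some $m\geq 0$, and
\emph{negative} if there is no such $m$.
\end{definition}

\begin{lemma}\label{lem:source}
It is undecidable whether a given instance of $\Prob$ is positive.
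\end{lemma}

The reason is that \eqref{eq:rec} can describe an automaton which writes to
a queue twice as fast as it reads from it. The proof is in
Section~\ref{sec:source}.

Fix an instance $\inst$. We will compute from it an ABox $\AB$ such that,
for $\KB=\pair{\TB,\AB}$:
\begin{equation}\tag{$\star$}\label{eq:goal}
\inst\text{ is positive}\quad\text{iff}\quad\KB\models\QQ.
\end{equation}

\subsection{Our TBox.}

The signature has two binary predicates, $S$ and $E$, and one unary
predicate, $\Halt$.

\begin{definition}
The TBox $\TB$ consists of
\[
\exists S^{-1}\sqsubseteq\exists S
\qquad\text{and}\qquad
\Halt\sqsubseteq\neg\exists E^{-1}.
\]
\end{definition}

So every $S$-edge is followed by an $S$-edge, and no $E$-edge enters a
$\Halt$ vertex.

\subsection{Our ABox.}

We use three disjoint kinds of constants: natural numbers, symbols and
tiles.

\begin{definition}
The structure $\AB_0$ consists of the facts:
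\begin{enumerate}[label=(a\arabic*),itemsep=0pt,topsep=2pt,leftmargin=*]
\item $S(t,\pair{\nxt(t),d})$, for each tile $t$ and symbol $d$;
\item $S(d,\pair{p,d})$, for each tile $\pair{p,d}$;
\item $E(\outp(t),t)$, for each tile $t\neq t_*$;
\item $\Halt(t_*)$.
\end{enumerate}
For each number $m\geq 0$ let
\[
\CC_m=\{\,S(m,m+1),\ E(m,\half m),\ E(m,t_m)\,\}.
\]
Our ABox is $\AB=\AB_0\cup\CC_0\cup\CC_1$.
\end{definition}

\subsection{The query \texorpdfstring{$\QQ$}{Q} and the main idea.}

\begin{definition}
$\QQ$ is obtained by existentially quantifying all the variables of:
\begin{align*}
& S(x,x_1)\wedge S(x_1,x')\\
{}\wedge{}\ & E(x,y)\wedge S(y,y')\\
{}\wedge{}\ & E(x,z)\wedge E(z,u)\wedge E(v,u)\wedge S(v,y')\\
{}\wedge{}\ & \neg E(x',y').
\end{align*}
\end{definition}

Read as a rule, $\QQ$ copies an edge $E(x,y)$, moving its source two steps
along $S$ and its target one step. This is meant to produce both $E$-edges
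of $\CC_{m+2}$ from those of $\CC_m$.

If $y$ is the tile $t_m$, then the second line determines the state of $y'$,
and the third line looks up its symbol at $z=\half m$. If $y$ is the number
$\half m$, then the third line is satisfied for free, by taking $z=v=y$.
This is why one rule can do both jobs.

\subsection{The \texorpdfstring{$\Leftarrow$}{<=} direction.}

Let $\inst$ be negative, and put
\[
\DD=\AB_0\cup\bigcup_{m\geq 0}\CC_m .
\]
This is a model of $\KB$. Indeed, it contains $\AB$. Each $S$-edge ends in a
number or a tile, and these all have outgoing $S$-edges. No $E$-edge enters
$t_*$, since (a3) omits it and no $t_m$ equals $t_*$.

To see that $\DD\not\models\QQ$, take any values of the variables that
satisfy the positive atoms of $\QQ$ in $\DD$. We must show that
$E(x',y')\in\DD$.

No $E$-edge enters a symbol and none leaves a tile, so $E(x,z)$ and $E(z,u)$
force $z$ to be a number. Hence $x$ is a number $m$, and $z=\half m$, and
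$x'=m+2$. The atom $E(x,y)$ leaves two possibilities.

\smallskip\noindent
\textbf{Case} $y=\half m$. Then $y'=\half m+1=\half{(m+2)}$, so
$E(x',y')\in\CC_{m+2}$.

\smallskip\noindent
\textbf{Case} $y=t_m$. Then $y'=\pair{\nxt(t_m),d}$ for some symbol~$d$. The
$S$-edges entering $y'$ come from tiles and from $d$. Because of $E(v,u)$,
the vertex $v$ is not a tile, so $v=d$. Thus $E(v,u)$ is of the form (a3):
$u$ is a tile and $\outp(u)=d$. But the only tile reached from $z$ by an
$E$-edge is $t_{\half m}$. Therefore $d=\outp(t_{\half m})$, so
$y'=t_{m+2}$ by \eqref{eq:rec}, and again $E(x',y')\in\CC_{m+2}$.

\subsection{The \texorpdfstring{$\Rightarrow$}{=>} direction.}

Let $\db$ be a model of $\KB$ with $\db\not\models\QQ$. We will show that
$\inst$ is negative.

By $S(0,1)$ and the first statement of $\TB$, there are vertices
$c_0=0,\ c_1=1,\ c_2,\ c_3,\dots$, not necessarily distinct, with
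$S(c_m,c_{m+1})\in\db$ for all $m$. We claim that, for all $m$:
\begin{equation}\label{eq:inv}
E(c_m,c_{\half m})\in\db\quad\text{and}\quad E(c_m,t_m)\in\db .
\end{equation}
By (a4) and the second statement of $\TB$, condition \eqref{eq:inv} implies
$t_m\neq t_*$. So the claim is all we need.

For $m=0,1$ the facts in \eqref{eq:inv} belong to $\AB$. Now assume
\eqref{eq:inv} for $m$ and for $n=\half m$, and let us prove it for $m+2$.
Put
\[
(x,x_1,x',z,u)=(c_m,c_{m+1},c_{m+2},c_n,t_n).
\]
This satisfies $S(x,x_1)$, $S(x_1,x')$, $E(x,z)$ and $E(z,u)$. We satisfy
the other four positive atoms of $\QQ$ in two ways, and apply
Observation~\ref{obs:rule} each time.

\begin{itemize}[itemsep=2pt,topsep=2pt,leftmargin=*]
\item Put $(y,v,y')=(c_n,c_n,c_{n+1})$. Then $E(x,y)$ and $E(v,u)$ hold by
the induction hypothesis, while $S(y,y')$ and $S(v,y')$ are both
$S(c_n,c_{n+1})$. We get $E(c_{m+2},c_{n+1})\in\db$.

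\item Put $(y,v,y')=(t_m,\outp(t_n),t_{m+2})$. Then $E(x,y)$ holds by the
induction hypothesis, $S(y,y')$ by (a1), and $S(v,y')$ by (a2). The
hypothesis also gives $t_n\neq t_*$, so $E(v,u)$ holds by (a3). We get
$E(c_{m+2},t_{m+2})\in\db$.
\end{itemize}

Since $n+1=\half{(m+2)}$, this is \eqref{eq:inv} for $m+2$. We have proved
\eqref{eq:goal}, which together with Lemma~\ref{lem:source} gives
Theorem~\ref{thm:fixed}.\qed

\section{Proof of Lemma \ref{lem:source}}\label{sec:source}

Computing by rotating a queue is a classical technique (see \cite{SS63}),
and related undecidability results for sequences that read their own earlier
terms appear in \cite{CR12,EH12}. We spell out the version we need.

\subsection{From counters to a queue.}

A \emph{two-counter machine} has counters $\mathsf a,\mathsf b$ and a finite
set of labels, among them an initial label $\ell_0$ and a halting label~$h$.
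Each label $\ell\neq h$ carries one instruction of one of two forms, where
$k\in\{\mathsf a,\mathsf b\}$:
\begin{itemize}[itemsep=0pt,topsep=2pt,leftmargin=3em]
\item[(inc)] increment $k$ and go to $\ell'$;
\item[(dec)] if $k$ is positive, decrement it and go to $\ell'$; otherwise
go to $\ell''$.
\end{itemize}

\begin{fact}[Minsky \cite{M67}]\label{fact:minsky}
It is undecidable whether a given two-counter machine, started at $\ell_0$
with both counters zero, reaches $h$.
\end{fact}

Given such a machine, we build an automaton with a queue over
$\Gamma=\{\mathsf a,\mathsf b,\square,\#\}$. Its set of states $Q$ contains
each label $\ell$ and a copy $\overline{\ell}$ of it. In one step the
automaton, in state $q$, removes the first symbol $d$ of the queue. If
$\tau(q,d)=(q',f_0f_1)$, it then appends the two symbols $f_0f_1$ and enters
$q'$. The function $\tau$ is given by:
\begin{align*}
\tau(\ell,\#)&=(\ell',\,k\#) &&\text{if $\ell$ carries (inc),}\\
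\tau(\ell,k)&=(\overline{\ell'},\,\square\square)
   &&\text{if $\ell$ carries (dec),}\\
\tau(\ell,\#)&=(\ell'',\,\square\#) &&\text{if $\ell$ carries (dec),}\\
\tau(\overline{\ell},\#)&=(\ell,\,\square\#) &&\text{for each label $\ell$,}\\
\tau(q,d)&=(q,\,\square d) &&\text{in all other cases.}
\end{align*}
The automaton starts in $\ell_0$ with the queue $\#$, and runs forever.

For $w\in\{\mathsf a,\mathsf b,\square\}^*$, let the state $\ell$ with the
queue $w\#$ represent the machine at label $\ell$, with each counter equal
to the number of its occurrences in $w$. If $\ell\neq h$, the next $|w|+1$
steps carry out the instruction of $\ell$. Indeed, apart from inserting
blanks $\square$, they copy $w\#$, except that (inc) adds one $k$, and (dec)
erases the first $k$ if there is one. The bar remembers the erasure until
$\#$ is read and the next label is chosen. If $\ell=h$, the state never
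changes again. Hence the machine reaches $h$ iff the automaton at some step
reads $\#$ in state~$h$.

\subsection{From the queue to tiles.}

Suppose that in step $n\geq 0$ the automaton is in state $q_n$, reads $d_n$
and appends $e_{2n}e_{2n+1}$. After the initial $\#$, symbols are read in
the order in which they were written, so $d_{n+1}=e_n$.

Let $P=Q\times\{0,1\}$. Whenever $\tau(q,d)=(q',f_0f_1)$ and $j\in\{0,1\}$,
define
\[
\nxt(\pair{(q,j),d})=(q',j),\quad \outp(\pair{(q,j),d})=f_j .
\]
Consider the tiles $t_{2n+j}=\pair{(q_n,j),d_n}$, for $n\geq 0$ and
$j\in\{0,1\}$. We have $\outp(t_m)=e_m$ for all $m$. So, for $m=2n+j$:
\[
\pair{\nxt(t_m),\outp(t_n)}=\pair{(q_{n+1},j),e_n}=t_{m+2}.
\]
This is exactly \eqref{eq:rec}. Therefore the instance with
$t_0=\pair{(\ell_0,0),\#}$, $t_1=\pair{(\ell_0,1),\#}$ and
$t_*=\pair{(h,0),\#}$ is positive iff the machine reaches $h$. The instance
is computable from the machine, so Lemma~\ref{lem:source} follows from
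Fact~\ref{fact:minsky}.\qed

\end{document}
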